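# A short proof of the pinning and wetting transitions for Laplacian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna and Deuschel proved that the (1+1)-dimensional pinning and wetting models with Laplacian interaction have distinct nontrivial critical points, that the free energies are analytic elsewhere, and that the transitions are of second and first order respectively. We give a short, self-contained proof of all these statements under the original hypotheses. It uses no spectral theory and no Markov renewal theory. The main step shows that one power series with nonnegative coefficients cannot jump from a finite value to $+\infty$. The intermediate value theorem then locates the transition, and the product rule gives its order.

## 1. Introduction

### The models and the theorems

Let $f=e^{-V}$ be a bounded continuous probability density on $\mathbb R$ with $f(0)>0$, mean zero and variance $\sigma^2<\infty$. These are exactly the hypotheses of [2]. We do not assume that $f$ is symmetric, log-concave or everywhere positive.

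Put $\Omega=\mathbb R$ for the *pinning model* and $\Omega=[0,\infty)$ for the *wetting model*. Superscripts p and w distinguish the models, and statements without a superscript apply to both. Write $\Delta\varphi_i=\varphi_{i+1}-2\varphi_i+\varphi_{i-1}$. For $\varepsilon\ge0$ define

$$
Z_N(\varepsilon)=\int\prod_{i=0}^{N}f(\Delta\varphi_i)\prod_{i=1}^{N-1}\big(\varepsilon\,\delta_0(d\varphi_i)+\mathbf 1_\Omega(\varphi_i)\,d\varphi_i\big),
$$

with $\varphi_{-1}=\varphi_0=\varphi_N=\varphi_{N+1}=0$. Let $D_N(\varepsilon)$ be the mean of $\frac1N\#\{1\le i\le N:\varphi_i=0\}$ under the corresponding probability measure. The free energy is $F(\varepsilon)=\lim_N\frac1N\log Z_N(\varepsilon)$.

**Theorem 1 (localization transition).** *The limit $F(\varepsilon)$ exists for all $\varepsilon\ge0$. There are critical values $0<\varepsilon_c^{\rm p}<\varepsilon_c^{\rm w}<\infty$ such that $F=0$ on $[0,\varepsilon_c]$, while $F$ is positive, finite and real analytic on $(\varepsilon_c,\infty)$. Moreover,*

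$$
\log(\varepsilon f(0))\le F(\varepsilon)\le\log(\varepsilon/\varepsilon_c)\qquad(\varepsilon\ge\varepsilon_c).\tag{1}
$$

*In particular, $F(\varepsilon)\sim\log\varepsilon$ as $\varepsilon\to\infty$.*

**Theorem 2 (order of the transition).**

*(a) In the wetting model, the right derivative $F'_+(\varepsilon_c)$ is positive, and $D_N(\varepsilon_c)\to\varepsilon_cF'_+(\varepsilon_c)>0$.*

*(b) In the pinning model, $\lim_{\varepsilon\downarrow\varepsilon_c}\lim_{N}D_N(\varepsilon)=0$, and for some $c_*\in(0,\infty)$,*

$$
F(\varepsilon_c+\delta)\sim c_*\,\frac{\delta}{\log(1/\delta)}\qquad(\delta\downarrow0).
$$

*In particular, $F'(\varepsilon_c)=0$ and the transition is exactly of second order.*

### Previous work

These results are due to Caravenna and Deuschel. The statements above contain Theorems 1.2, 1.3 and 1.4 of [2], in slightly sharper form. In (b), [2] gives a lower bound of the stated order. Huang [5], in a paper on the Gaussian model, derived the asymptotic equivalence from the renewal equation for double zeros, taking the Markov renewal construction and tail asymptotics of [2] as input. Borecki and Caravenna [1] used double zeros to bound the partition function of a related model from below.

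Dembo, Ding and Gao [3] proved that a centred integrated random walk with finite variance stays positive for $n$ steps with probability of order $n^{-1/4}$. This supersedes Appendix C.2 of [2]. To my knowledge, [2] with that substitution is the simplest complete proof previously available.

### What is new

The contribution is the proof. From [2] we keep three ideas: the kernel between consecutive zeros, its square integrability, and regeneration at double zeros. We prove everything we need about them. The rest changes as follows.

| Task | In [2] | Here |
|---|---|---|
| Critical points and analyticity | Infinite-dimensional Perron–Frobenius theorem, analytic perturbation theory, Markov renewal processes, recurrence on general state spaces (§§3–5) | Continuity of one power series (Proposition 4) |
| Order of the transitions | Moment bounds on eigenfunctions, a Markov renewal theorem with infinite mean, a Tauberian theorem (§§6–7) | The product rule, identity (9) |
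| Local limit theorem | Fourier analysis on three planar regions (App. B) | Reduction to one dimension by the AM–GM inequality |
| Lower bound with a wall | Ladder variables and the Alili–Doney identity (App. C.1) | Keeping the chain near a fixed height |
| Upper bound with a wall | Induction over superexponential scales (App. C.2) | The argument of [3], included in full |

Theorem 1 is proved in Sections 2–4, and Theorem 2 in Section 5.

We use basic facts on characteristic functions, Doob's $L^2$ inequality, the analytic implicit function theorem, and the classical renewal theorem [4, Vol. I, Ch. XIII]:

> If $(a_n)_{n\ge1}$ is a probability distribution with $a_1>0$ and finite mean $\mu$, and if $b_0=1$ and $b_n=\sum_{j=1}^na_jb_{n-j}$, then $b_n\to1/\mu$.

Even without a finite mean, $b_n\le1$ by induction. From operator theory we use only that the norm of an integral operator on $L^2(\mathbb R)$ is at most the $L^2(\mathbb R^2)$ norm of its kernel. The positive constants $c,C$ depend only on $f$ and may change from line to line.

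## 2. The weight of one gap

For $n\ge2$ and $x,y\in\mathbb R$, set

$$
T_n(x,y)=\mathbf 1_\Omega(y)\int_{\Omega^{n-2}}\prod_{i=0}^{n-1}f(\Delta\varphi_i)\,d\varphi_1\cdots d\varphi_{n-2},
$$

where $(\varphi_{-1},\varphi_0,\varphi_{n-1},\varphi_n)=(x,0,y,0)$. Clearly $0\le T_n^{\rm w}\le T_n^{\rm p}$.

Let $X_0,X_1,\dots$ be independent with density $f$. Given $(\varphi_{-1},\varphi_0)$, the *free chain* is the solution of $\Delta\varphi_i=X_i$, namely

$$
\varphi_n=\varphi_0+n(\varphi_0-\varphi_{-1})+S_n,\qquad S_n=\sum_{i=0}^{n-1}(n-i)X_i,\qquad S_{-1}=S_0=0.
$$

The vector $(\varphi_1,\dots,\varphi_n)$ has density $\prod_{i=0}^{n-1}f(\Delta\varphi_i)$. Subtracting an affine function does not change $\Delta\varphi$. So the Markov chain of pairs $(\varphi_{i-1},\varphi_i)$ has $n$-step transition density

$$
T_n^{\rm p}(\varphi_{-1}-\varphi_0+s,\ \varphi_{n-1}-\varphi_n+s),\qquad s=(\varphi_n-\varphi_0)/n.\tag{2}
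$$

**Lemma 3.** *For all $n\ge2$ and $x,y\in\mathbb R$,*

$$
\iint T_n^{\rm p}=\frac1n,\qquad T_n^{\rm p}(x,y)\le\frac C{n^2},\qquad \int T_n^{\rm p}(x,t)\,dt+\int T_n^{\rm p}(t,y)\,dt\le\frac C{n^{3/2}}.
$$

*Moreover, $n^2T_n^{\rm p}$ converges locally uniformly to a constant $\kappa>0$.*

*Proof.* With $\varphi_i=S_i-ix$ we have

$$
T_n^{\rm p}(x,y)=\mathbb E\big[f(y-2\varphi_{n-2}+\varphi_{n-3})\,f(\varphi_{n-2}-2y)\big],
$$

so $T_n^{\rm p}$ is bounded and continuous. By (2) and a change of variables, $nT_n^{\rm p}$ is the density of

$$
\xi_n=\Big(\frac{S_n}n,\ S_{n-1}-S_n+\frac{S_n}n\Big)=\sum_{j=0}^{n-1}\Big(1-\frac jn,\ -\frac jn\Big)X_j.
$$

This gives the first identity. Both coordinates of $\xi_n$ have bounded densities, so we may now assume $n\ge4$.

Let $\hat f$ be the characteristic function of $X_0$. That of $\xi_n/\sqrt n$ is

$$
\Phi_n(s,t)=\prod_{j=0}^{n-1}\hat f(\theta_j/\sqrt n),\qquad\theta_j=(1-j/n)s-(j/n)t.
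$$

Since $\hat f(\theta)=1-\sigma^2\theta^2/2+o(\theta^2)$, it converges pointwise to $\Phi(s,t)=e^{-\sigma^2(s^2-st+t^2)/6}$.

As in the one-dimensional local limit theorem [4, Vol. II, §XV.5], we have $|\hat f(\theta)|\le e^{-c\theta^2}$ for $|\theta|\le1$ and $|\hat f(\theta)|\le\rho<1$ for $|\theta|\ge1$. Also $\hat f\in L^2$, because $f\in L^2$. With $m=\lfloor n/2\rfloor$, it follows that

$$
g_n(\theta):=|\hat f(\theta/\sqrt n)|^m\le e^{-c\theta^2/3}+\rho^{m-2}|\hat f(\theta/\sqrt n)|^2,
$$

and the last term tends to zero in $L^1(\mathbb R)$. Pair the factors $j$ and $j+m$ of $\Phi_n$. The AM–GM inequality gives

$$
|\Phi_n(s,t)|\le\frac1m\sum_{j=0}^{m-1}g_n(\theta_j)\,g_n(\theta_{j+m}).\tag{3}
$$

Each linear map $(s,t)\mapsto(\theta_j,\theta_{j+m})$ has entries bounded by $1$ and determinant of modulus $m/n\ge1/3$. Hence $|\Phi_n|$ is at most $e^{-c(s^2+t^2)}$ plus a function tending to zero in $L^1(\mathbb R^2)$. By dominated convergence, $\Phi_n\to\Phi$ in $L^1$. Fourier inversion,

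$$
n^2T_n^{\rm p}(x,y)=\frac1{4\pi^2}\iint e^{-\mathrm i(sx+ty)/\sqrt n}\,\Phi_n(s,t)\,ds\,dt,
$$

gives the uniform bound and the limit $\kappa=(2\pi)^{-2}\iint\Phi$.

Finally, (3) and $g_n\le1$ show that $\Phi_n(\cdot,0)$ and $\Phi_n(0,\cdot)$ have $L^1$ norms at most $3\|g_n\|_1\le C$. One-dimensional inversion gives the bounds on the two marginals almost everywhere. Continuity of $T_n^{\rm p}$ and Fatou's lemma extend them to every point. ∎

Let $T_n\mathbf 1$ and $T_n^*\mathbf 1$ denote the two marginals of $T_n$. Since $\|g\|_2^2\le\|g\|_1\|g\|_\infty$, in both models we obtain

$$
\begin{gathered}
\|T_n\|_{L^2(\mathbb R^2)}\le Cn^{-3/2},\qquad\|T_n(0,\cdot)\|_2\le Cn^{-7/4},\\
\|T_n\mathbf 1\|_2+\|T_n^*\mathbf 1\|_2\le Cn^{-5/4}.
\end{gathered}\tag{4}
$$

All three bounds are summable in $n$.

## 3. The generating function of double zeros

Put $U_0=1$, $U_1=\varepsilon f(0)$, and $U_n=\varepsilon^2Z_{n-1}(\varepsilon)$ for $n\ge2$. Thus $U_n$ is the total weight of configurations with $\varphi_{-1}=\varphi_0=\varphi_{n-1}=\varphi_n=0$, where each pinned site in $\{1,\dots,n\}$ receives a factor $\varepsilon$.

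Expand $U_n$ according to the set of pinned sites, and cut after every gap of length $1$ between pinned sites. The weight factorizes at each cut, since two consecutive heights vanish there. Each piece consists of $j\ge0$ gaps of lengths $n_1,\dots,n_j\ge2$, followed by one gap of length $1$. Viewing the kernels as integral operators, the weight of such a piece is $\varepsilon^{j+1}(T_{n_1}\cdots T_{n_j}f)(0)$.

Let $k_n(\varepsilon)$ be the total weight of pieces of length $n$. It is a polynomial of degree at most $n$ with nonnegative coefficients, and

$$
U_n=\sum_{j=1}^nk_jU_{n-j},\qquad k_1=\varepsilon f(0),\qquad k_3=\varepsilon^2\int_\Omega f(y)^2f(-2y)\,dy.\tag{5}
$$

For $\varepsilon\ge0$ and $0\le z\le1$, define

$$
K(\varepsilon,z)=\sum_{n\ge1}k_n(\varepsilon)z^n,\qquad P=\varepsilon\sum_{n\ge2}z^nT_n,\qquad G=\sum_{j\ge0}P^j,\qquad v=P(0,\cdot).
$$

A priori $G$ acts on nonnegative functions and may take the value $+\infty$. All rearrangements below involve only nonnegative terms. By (4), $v\in L^2(\mathbb R)$, and the kernel $P$ lies in $L^2(\mathbb R^2)$ and depends continuously on $(\varepsilon,z)$ in that norm. Summing over pieces gives

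$$
K(\varepsilon,z)=\varepsilon z\,(Gf)(0)=\varepsilon z\big(f(0)+\langle v,Gf\rangle\big).\tag{6}
$$

We want to solve $K=1$. The danger is that $K$ could jump from a value below $1$ to $+\infty$. The next proposition rules this out.

**Proposition 4.** *$K(\varepsilon,z)$ is finite if and only if $G$ is a bounded operator on $L^2(\mathbb R)$. The map $K:[0,\infty)\times[0,1]\to[0,\infty]$ is continuous.*

*Proof.* If $G$ is bounded, then $K$ is finite by (6). For the converse we may assume $\varepsilon z>0$, since otherwise $G$ is the identity. Set $u=Pf\in L^2$.

*Step 1: if $P(x,y)>0$ and $y\ne0$, then $u(x)v(y)>0$.* For $b\in\Omega\setminus\{0\}$, consider the cubic path

$$
\gamma_i=b\,\frac{i(i+1)(n-i)}{n(n-1)},\qquad-1\le i\le n.
$$

It satisfies $\gamma_{-1}=\gamma_0=\gamma_n=0$, $\gamma_{n-1}=b$ and $|\Delta\gamma_i|\le4|b|/n$. The heights $\gamma_1,\dots,\gamma_{n-1}$ lie in the interior of $\Omega$. As $f$ is continuous and positive near $0$, we get $T_n(0,b)>0$ for large $n$. So $v>0$ on $\Omega\setminus\{0\}$.

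If $P(x,y)>0$ and $y\neq0$, then $y\in\Omega\setminus\{0\}$, so $v(y)>0$. The factor $f(\Delta\varphi_0)$ also shows that $f(x+b)>0$ for some $b\in\Omega$, and by continuity we can take $b\ne0$. For large $n$, the reversed path $\varphi_i=\gamma_{n-i}$, $0\le i\le n+1$, with $\varphi_{-1}=x$, then shows that $(T_nf)(x)>0$. So $u(x)>0$.

*Step 2: if $K$ is finite, then $G$ is bounded.* For $\lambda>0$, split the kernel as

$$
P=H+Q,\qquad H(x,y)=\min\{P(x,y),\ \lambda u(x)v(y)\}.
$$

By Step 1 and dominated convergence, $Q\to0$ in $L^2(\mathbb R^2)$ as $\lambda\to\infty$. Fix $\lambda$ with $\|Q\|<1$, so that $R=\sum_{j\ge0}Q^j$ is bounded. Expand $G=\sum_j(H+Q)^j$ into words, and cut each word at its first and last letter $H$. This gives

$$
G=R+RHR+R\,(HGH)\,R.
$$

For nonnegative $g\in L^2$ we have $Hg\le\lambda\langle v,g\rangle u$, and hence

$$
HGHg\le\lambda^2\,\langle v,Gu\rangle\,\langle v,g\rangle\,u.
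$$

But $\langle v,Gu\rangle=\sum_{j\ge2}(P^jf)(0)\le K/(\varepsilon z)<\infty$. Thus $HGH$ is bounded, and so is $G$.

*Step 3: continuity.* As a supremum of polynomials, $K$ is lower semicontinuous. It is therefore continuous wherever it is infinite.

Suppose $K(\varepsilon,z)<\infty$. Put $\varepsilon'=\varepsilon+\delta$ and $z'=\min\{z+\delta,1\}$, and write the kernel at $(\varepsilon',z')$ as $P+W$ with $W\ge0$. For small $\delta>0$ we have $\|W\|\,\|G\|<1$, so

$$
\sum_{j\ge0}(P+W)^j=\sum_{j\ge0}G(WG)^j
$$

is bounded. Hence $K(\varepsilon',z')<\infty$. The series defining $K$ then converges uniformly on $[0,\varepsilon']\times[0,z']$, which is a neighbourhood of $(\varepsilon,z)$ in the domain. ∎

## 4. Proof of Theorem 1

We first check that the wall has no exponential cost.

**Lemma 5.** $\liminf_N\frac1N\log Z_N^{\rm w}(0)\ge0$.

*Proof.* The chain will climb to a fixed height $L$, return there every $m$ steps, and finally descend.

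Choose $\eta,c_0\in(0,1]$ with $f\ge c_0$ on $[-4\eta,4\eta]$, and write $J=[L,L+\eta]$. Fix a large $m$ and put $q=\kappa\eta^2/(4m^2)$. By (2) and Lemma 3, the free chain started from any pair in $J^2$ is in $J^2$ after $m$ steps with probability at least $2q$, whatever $L$ is. During these steps its height is at least $L-m\eta+\min_{i\le m}S_i$. So we can fix $L>0$ so large that, from any pair in $J^2$, it returns to $J^2$ at time $m$ *and stays nonnegative* with probability at least $q$.

Let $r=\lceil L/\eta\rceil+1$. For $N\ge2r$ put $j=\lfloor(N-2r)/m\rfloor$, $t=r+jm$, and

$$
\chi_i=\big(\min\{L,\ \eta i,\ \eta(N-i)\}\big)^+.
$$

Then $|\Delta\chi|\le2\eta$, and $\chi=L$ on $[r-1,t]$. Restrict the integral $Z_N^{\rm w}(0)$ by requiring $\varphi_i\in[\chi_i,\chi_i+\eta]$ for all $i\le r$ and all $i\ge t-1$.

There are at most $2r+m$ factors $f(\Delta\varphi_i)$ with $i<r$ or $i\ge t$, and each is at least $c_0$. By the Markov property, the integral of the other factors over $\varphi_{r+1},\dots,\varphi_t$ is at least $q^j$. At most $2r+m$ variables remain, each ranging over an interval of length $\eta$. Therefore

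$$
Z_N^{\rm w}(0)\ge(c_0\eta)^{2r+m}q^j.
$$

The lower limit is thus at least $\frac1m\log\frac{\kappa\eta^2}{4m^2}$. Let $m\to\infty$. ∎

**The critical points.** The function $K$ vanishes when $\varepsilon z=0$ and is at least $\varepsilon zf(0)$. Where it is finite and positive, it is strictly increasing in each variable. By Proposition 4 and the intermediate value theorem, there is a unique $\varepsilon_c\in(0,\infty)$ with

$$
K(\varepsilon_c,1)=1.
$$

We have $k_n^{\rm w}\le k_n^{\rm p}$ for all $n$, and by (5) the inequality is strict for $n=3$ and $\varepsilon>0$. So $K^{\rm p}(\varepsilon_c^{\rm w},1)>1$, which gives $\varepsilon_c^{\rm p}<\varepsilon_c^{\rm w}$.

**The case $\varepsilon\le\varepsilon_c$.** Since $\sum_nk_n(\varepsilon_c)=1$, (5) gives $U_n(\varepsilon_c)\le1$. Hence

$$
Z_N^{\rm w}(0)\le Z_N(\varepsilon)\le Z_N(\varepsilon_c)\le\varepsilon_c^{-2},
$$

and $F(\varepsilon)=0$ by Lemma 5.

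**The case $\varepsilon>\varepsilon_c$.** By Proposition 4 there is a unique $z=z(\varepsilon)\in(0,1)$ with $K(\varepsilon,z)=1$. By the same proposition, $K$ is still finite at a point with both coordinates strictly larger. So the power series $K$ is analytic near $(\varepsilon,z)$, with $0<\partial_zK<\infty$. The implicit function theorem shows that $z(\varepsilon)$ is real analytic.

Apply the renewal theorem with $a_n=k_nz^n$ and $b_n=U_nz^n$. It shows that $U_nz^n$ has a finite positive limit. Hence

$$
F(\varepsilon)=-\log z(\varepsilon),
$$

which is positive, finite and real analytic.

Finally, $k_n$ has degree at most $n$, so $k_n(\varepsilon)z^n\le k_n(\varepsilon z)$. Therefore

$$
\varepsilon zf(0)\le K(\varepsilon,z)=1\le K(\varepsilon z,1).
$$

This gives $\varepsilon_c\le\varepsilon z\le1/f(0)$, which is (1). The same holds at $\varepsilon_c$ with $z(\varepsilon_c):=1$. ∎

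## 5. Proof of Theorem 2

### Entropic repulsion

**Lemma 6.** *For $x\ge0$ and all $y$, we have $T_n^{\rm w}(x,y)\le Cn^{-9/4}$.*

*Proof.* We may assume $n\ge4$. Put $m=\lfloor n/2\rfloor$ and $p_m=\mathbb P(S_1,\dots,S_m\ge0)$. Drop the positivity constraint after time $m$, and bound the remaining transition density by (2) and Lemma 3. This gives

$$
T_n^{\rm w}(x,y)\le Cn^{-2}\,\mathbb P(S_i-ix\ge0\text{ for }1\le i\le m)\le Cn^{-2}p_m.
$$

It remains to show $p_m\le Cm^{-1/4}$. The following argument is that of Dembo, Ding and Gao [3, §3.1].

Let $Y_k=S_{k+1}-S_k=X_0+\dots+X_k$, with $Y_{-1}=0$. Call $k\in\{0,\dots,m-1\}$ *good* if

$$
\begin{aligned}
S_j-S_k-(j-k)Y_k&\ge0&&\text{for }k\le j\le m,\\
S_j-S_k-(j-k)Y_{k-1}&\ge0&&\text{for }-1\le j\le k.
\end{aligned}
$$

Read outwards from $k$, the two left sides are initial segments of copies of $(S_{-1},S_0,S_1,\dots)$. The first is built from $X_{k+1},X_{k+2},\dots$ and the second from $X_{k-1},X_{k-2},\dots$. So $k$ is good with probability at least $p_m^2$, independently of $X_k$.

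If $k$ is good and $Y_{k-1}<s<Y_k$, then $k$ is the unique minimizer of $S_j-sj$ over $-1\le j\le m$. Hence the intervals $\{s:Y_{k-1}<s<Y_k\}$, for good $k$, are disjoint. Their lengths are $X_k^+$, and their total length is at most $2\max_{k<m}|Y_k|$. Taking expectations and using Doob's inequality,

$$
m\,p_m^2\,\mathbb EX_0^+\le4\sigma\sqrt m.
$$

Since $\mathbb EX_0^+>0$, the lemma follows. ∎

### Reduction to the mean length of a piece

By Proposition 4, fix $\bar\varepsilon>\varepsilon_c$ with $K(\bar\varepsilon,1)<\infty$. Then $G$ is bounded at every point of $B=[0,\bar\varepsilon]\times[0,1]$. We will use repeatedly that a power series with nonnegative coefficients that is finite on such a rectangle is continuous there. Put

$$
A=\partial_\varepsilon K=\sum_nk_n'z^n,\qquad M=z\,\partial_zK=\sum_nnk_nz^n.
$$

A subscript $c$ denotes the value at $(\varepsilon_c,1)$. The series $A$ is finite and continuous for $\varepsilon<\bar\varepsilon$, and $A_c\ge f(0)>0$. By (1), $F(\varepsilon)\to0$ and $z(\varepsilon)\to1$ as $\varepsilon\downarrow\varepsilon_c$.

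Differentiating $K(\varepsilon,e^{-F(\varepsilon)})=1$ gives

$$
F'(\varepsilon)=A/M\qquad(\varepsilon>\varepsilon_c),\tag{7}
$$

with $A$ and $M$ evaluated at $(\varepsilon,z(\varepsilon))$. With the same convention, we claim that

$$
\lim_ND_N(\varepsilon)=\varepsilon A/M\qquad\text{if }\varepsilon\ge\varepsilon_c\text{ and }M<\infty.\tag{8}
$$

Indeed, differentiating the formal identity $\sum_nU_nz^n=1/(1-K)$ in $\varepsilon$ gives the convolution identity $U'=k'*U*U$. At $z=z(\varepsilon)$, the numbers $b_n=U_nz^n\le1$ tend to $1/M$. So $(b*b)_n\le n+1$ and $(b*b)_n/n\to M^{-2}$. Since $\sum_nk_n'z^n=A<\infty$, dominated convergence gives $U_n'z^n/n\to A/M^2$. Now (8) follows from $ND_N=\varepsilon U_{N+1}'/U_{N+1}-1$.

It remains to understand $M$ near $(\varepsilon_c,1)$. Let $h=Gf$, and define a measure $\nu$, carried by $\Omega$, by $\int g\,d\nu=(Gg)(0)$. Apply the product rule to each term $P^j$ in (6). This gives

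$$
M=K+\varepsilon^2z\sum_{n\ge2}nz^nI_n,\qquad I_n=(GT_nGf)(0)=\iint\nu(dx)\,T_n(x,y)\,h(y)\,dy.\tag{9}
$$

On $B$, both $h$ and $\nu$ have finite mass. To see this, note that $P\mathbf 1,P^*\mathbf 1\in L^2$ by (4), that $(P\mathbf 1)(0)<\infty$ by Lemma 3, and that

$$
\int h=1+\langle P^*\mathbf 1,Gf\rangle,\qquad\nu(\mathbb R)=1+(P\mathbf 1)(0)+\langle v,GP\mathbf 1\rangle.
$$

Thus $\beta:=\nu(\mathbb R)\int h\ge1$ is finite on $B$. It is a power series in $(\varepsilon,z)$ with nonnegative coefficients, so it is continuous on $B$.

### (a) Wetting

Here $\nu$ is carried by $[0,\infty)$, so Lemma 6 gives $I_n\le C\beta n^{-9/4}$. By (9), $M$ is finite, and hence continuous, on $B$. By (7) and the mean value theorem, $F'_+(\varepsilon_c)=A_c/M_c>0$. By (8), $D_N(\varepsilon_c)\to\varepsilon_cA_c/M_c$. ∎

### (b) Pinning

By Lemma 3 and dominated convergence, $n^2I_n\le C\beta$ and $n^2I_n\to\kappa\beta$ at each point of $B$. Each $I_n$ is nondecreasing in both variables, and $\beta$ is continuous. Comparing with the corners of a small rectangle containing $(\varepsilon_c,1)$, we see that $n^2I_n\to\kappa\beta_c$ jointly as $n\to\infty$ and $(\varepsilon,z)\to(\varepsilon_c,1)$.

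Now take $z=e^{-F(\varepsilon)}$ and let $\delta=\varepsilon-\varepsilon_c\downarrow0$. Then (9) gives

$$
M\sim\varepsilon_c^2\kappa\beta_c\sum_{n\ge1}\frac{z^n}n\sim\varepsilon_c^2\kappa\beta_c\log\frac1F.
$$

In particular $M\to\infty$, so $\lim_ND_N(\varepsilon)\to0$ by (8). Moreover, by (7),

$$
\frac d{d\varepsilon}\Big(F\log\frac eF\Big)=F'\log\frac1F\longrightarrow c_*:=\frac{A_c}{\varepsilon_c^2\kappa\beta_c}\in(0,\infty).
$$

Integrating from $\varepsilon_c$ gives $F\log(e/F)\sim c_*\delta$. Taking logarithms shows that $\log(1/F)\sim\log(1/\delta)$. Therefore $F(\varepsilon_c+\delta)\sim c_*\delta/\log(1/\delta)$. ∎
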